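\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}
\title{Controlling domain patterns with fields of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A static advective field with gradient $\alpha$ can pin an activator-inhibitor front or make it oscillate. The existing theory requires a weak field and a medium close to a parity breaking front bifurcation. We remove both restrictions in the sharp front model. At every gradient the pinned front has a single instability threshold, which we determine exactly. In a symmetric medium the instability is always a supercritical Hopf bifurcation, and its frequency divided by $\sqrt\alpha$ stays between two optimal constants about 8\% apart. In an asymmetric medium the strong field exponent of the frequency jumps from $1/2$ to $1$ at a critical bias, where it equals $3/4$. Steep fields capture a front from any initial state and stabilize any prescribed finite arrangement of domains, however deep the medium lies in the traveling front regime.
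\end{abstract}
\maketitle

A domain pattern in a bistable medium is specified by the positions of its fronts, and a static field that holds or shakes these fronts is one of the simplest means of controlling it. Hagberg, Meron, Rubinstein and Zaltzman [1] showed how to do this near a nonequilibrium Ising-Bloch (NIB) bifurcation, where a resting front gives way to two traveling ones [2]. A weak field with a linear profile pins the front on one side of the bifurcation. On the other side it produces oscillations whose onset frequency is proportional to the square root of the gradient. The method thus relies on a medium that has been tuned to a special point.

Later derivations of reduced front equations [3,4], including rigorous ones [5], are also expansions about that point. Strong inhomogeneities have been treated in other solvable models, notably neural fields with a nondiffusing recovery variable. There a steep additive input pins a front, and weakening the input causes a Hopf bifurcation [6]. For a diffusing inhibitor with reaction coefficients that vary by a finite amount, Chirilus-Bruckner, van Vianen and Veerman constructed fronts and obtained a delay equation for their position [7]. To our knowledge, the threshold and frequency in the advective problem of [1] have been calculated only in the weak field limit.

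In this paper we analyze that problem for every gradient, every bias that permits pinning, and every distance from the NIB bifurcation. We obtain the exact stability boundary and prove that in a symmetric medium the square root law holds at all gradients, with optimal upper and lower constants. We then show that a large bias changes the exponent, and that a steep field makes tuning of the medium unnecessary. Two tools come from earlier work: eliminating the inhibitor in favor of the history of the front [7], and locating oscillatory instabilities of a layer through the spectral expansion of a Green's function [8].

The model of [1] is
\begin{equation}
u_t=\epsilon^{-1}(u-u^3-v)+u_{xx},\qquad
v_t=u-a_1v+\delta v_{xx}+h+Jv_x, \tag{1}
\end{equation}
with a constant bias $h$ and, until further notice, $J=-\alpha x$, $\alpha>0$. Put $\eta^2=\epsilon\delta$ and $q^2=a_1+1/2$. The NIB bifurcation lies at $\eta_c=3/(2\sqrt2q^3)$. For small $\epsilon$, and $a_1$ large enough to linearize the outer branches of the cubic, matched asymptotics reduces (1) to a free boundary problem, Eqs.~(3) and (5) of [1]. That step does not use the smallness of $\alpha$, $h$ or $\eta-\eta_c$. Measuring length in units of $\sqrt\delta/q$, and both time and $v$ in units of $q^{-2}$, the problem reads
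\begin{equation}
v_t={\cal L}v-v+h-\sgn(x-X),\qquad \dot X=-k\,v(X,t), \tag{2}
\end{equation}
where $X(t)$ is the front position and
\[
{\cal L}=\partial_x^2-ax\,\partial_x,\qquad a=\alpha/q^2,\qquad k=2\eta_c/\eta .
\]
All our results concern (2), with no further approximation. The initial $v$ and $v_x$ are taken to be bounded. In these units, the result of [1] is a Hopf bifurcation at $k=2$ with $\omega^2=4a/3$, for small $a$ and $h$.

Consider first why a strong field should act differently from a weak one. A resting front sits on the slope of its own inhibitor profile. When it advances it meets less inhibitor and advances further, unless the profile catches up in time. This is the NIB instability. The field transports the inhibitor with velocity $ax$, and so stretches the profile. Weak stretching only adds a restoring force. Strong stretching flattens the slope and removes the cause of the instability.

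To make this quantitative we use the fact that ${\cal L}$ is an Ornstein-Uhlenbeck operator. The kernel of $e^{\tau{\cal L}}$ is
\begin{equation}
p_\tau(x,x')=\frac{e^{-(x'-rx)^2/2\sigma^2}}{\sqrt{2\pi}\,\sigma},\qquad
r=e^{-a\tau},\qquad \sigma^2=\frac{1-r^2}{a}. \tag{3}
\end{equation}
It tends to $\rho(x')=(a/2\pi)^{1/2}e^{-ax'^2/2}$ as $\tau\to\infty$. Setting $X(t)=X(0)$ for $t<0$, Duhamel's formula gives $v=\tilde v+O(e^{-t})$, where
\begin{equation}
\tilde v(x,t)=h+\int_0^\infty e^{-\tau}
\erf\Bigl(\frac{X(t-\tau)-rx}{\sqrt2\,\sigma}\Bigr)d\tau . \tag{4}
\end{equation}
The error estimate is uniform in $x$ and also holds for $v_x$. In particular $\dot X$ is bounded, and solutions exist for all $t>0$. The flattening is expressed by
\begin{equation}
|\tilde v_x|<\int_0^\infty\frac{2r}{\sqrt{2\pi}\,\sigma}\,d\tau=\sqrt{\frac{\pi}{2a}} . \tag{5}
\end{equation}
For a front held at $X$, the inhibitor value at the front is
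\begin{equation}
F(X)=h+\int_0^\infty e^{-\tau}
\erf\Bigl(X\sqrt{\tfrac a2\tanh\tfrac{a\tau}2}\Bigr)d\tau . \tag{6}
\end{equation}
This function increases strictly from $h-1$ to $h+1$. A pinned front therefore exists if and only if $|h|<1$, which we assume from now on, and it is unique. We denote its position by $X_0$ and its inhibitor profile by $V$.

To study stability, write $X=X_0+y$ and $v(x+y,t)=V(x)+w(x,t)$. Then (2) becomes
\begin{equation}
w_t=({\cal L}-1)w+(\dot y-ay)(V'+w_x),\qquad \dot y=-k\,w(X_0,t). \tag{7}
\end{equation}
The operator ${\cal L}$ is self-adjoint with compact resolvent in $L^2(\rho\,dx)$, and the remaining terms are continuous polynomials in $(w,y)\in H^1(\rho\,dx)\times\mathbb R$. We may thus use three standard facts about semilinear parabolic equations [9]. An equilibrium whose eigenvalues all have negative real part is exponentially stable. A hyperbolic equilibrium has a local stable manifold, whose codimension is the number of unstable eigenvalues. Finally, a simple complex pair that crosses the imaginary axis transversally, the other eigenvalues being stable, creates a smooth branch of periodic orbits. These orbits are stable if the branch bends quadratically toward the side where the equilibrium is unstable.

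Modes proportional to $e^{\lambda t}$ satisfy $(1+\lambda-{\cal L})w=(\lambda-a)yV'$ and $\lambda y=-kw(X_0)$. Differentiating the stationary equation gives $(1+a-{\cal L})V'=-2\delta_{X_0}$, where $\delta_{X_0}$ is a unit point source. The slope of the profile is therefore a Green's function of the same operator, with $\lambda$ replaced by $a$. Eliminating $w$ by the resolvent identity, we find that the eigenvalues with $\re\lambda>-1$ are, with multiplicity, the zeros of
\begin{equation}
\Delta(\lambda)=\frac{\lambda}{2k}+G(\lambda)-G(a),\qquad
G(\lambda)=\int_0^\infty e^{-(1+\lambda)\tau}p_\tau(X_0,X_0)\,d\tau . \tag{8}
\end{equation}
Let $Z=\sqrt a\,X_0$. Mehler's formula for the Hermite polynomials [10] states that
\begin{equation}
\frac{p_\tau(X_0,X_0)}{\rho(X_0)}=\frac{e^{Z^2r/(1+r)}}{\sqrt{1-r^2}}
=\sum_{n\ge0}\gamma_nr^n,\qquad \gamma_n=\frac{{\rm He}_n(Z)^2}{n!}\ge0 . \tag{9}
\end{equation}
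Hence $G(\lambda)=\sum c_n/(\mu_n+\lambda)$, with $\mu_n=1+na$ and $c_n=\rho(X_0)\gamma_n$. For $h=0$ we have $Z=0$, and $G=(8a)^{-1/2}\Gamma(z)/\Gamma(z+\frac12)$ with $z=(1+\lambda)/2a$.

We will use the following stability criterion twice. Let $\nu$ be a positive measure on $[1,\infty)$, let $\beta$ be real, and suppose that
\begin{equation}
\frac\lambda k=\beta-2\int\frac{d\nu(\mu)}{\mu+\lambda},\qquad
k\beta<1,\qquad \beta<2\int\frac{d\nu(\mu)}{\mu}<\infty . \tag{10}
\end{equation}
Then $\re\lambda<0$. Indeed, if $\lambda$ is not real, the imaginary part of (10) gives $1/k=2\int|\mu+\lambda|^{-2}d\nu$, and the real part then gives $2\re\lambda\le k\beta-1$. A real $\lambda\ge0$ would give $\beta>0$ and $\beta>\beta[\lambda+1/(1+\lambda)]\ge\beta$, which is impossible. In (8) we have $\beta=2G(a)=|V'(X_0)|$ and $G(a)<G(0)$. By (5), the pinned front is stable whenever $k\le\sqrt{2a/\pi}$.

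Now increase $k$, noting that $G$ does not depend on it. Zeros with $\re\lambda\ge0$ obey $|\lambda|\le4kG(0)$, and $\Delta(0)>0$. They can therefore enter or leave the right half plane only at $\lambda=\pm i\omega$ with $\omega>0$, where
\begin{equation}
\sum_n\frac{c_n\mu_n}{\mu_n^2+\omega^2}=G(a),\qquad
\frac{\eta}{\eta_c}=\frac2k=4\sum_n\frac{c_n}{\mu_n^2+\omega^2}. \tag{11}
\end{equation}
The first sum decreases strictly from $G(0)$ to zero as $\omega$ grows. Thus (11) has exactly one solution $(\omega_H,\eta_H)$. At this point
\begin{equation}
\Delta'(i\omega_H)=2\omega_H\sum_n\frac{c_n(\omega_H+i\mu_n)}{(\mu_n^2+\omega_H^2)^2} \tag{12}
\end{equation}
has positive real and imaginary parts. The zero is simple, and $d\lambda/dk=i\omega_H/(2k^2\Delta')$ has positive real part. This proves our first result.

(i) {\it For every $\alpha>0$ and $|h|<1$, the pinned front is exponentially stable for $\eta>\eta_H$, undergoes a Hopf bifurcation at $\eta_H$, and has exactly two unstable eigenvalues for all $\eta<\eta_H$. The threshold and frequency are given by (11), and}
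\begin{equation}
\eta_H<\eta_c\,q\sqrt{2\pi/\alpha}. \tag{13}
\end{equation}

We turn next to the frequency in a symmetric medium, $h=0$. Only even $n$ contribute, with $\gamma_0=1$ and $\gamma_{n+2}=\gamma_n(n+1)/(n+2)$. For a trial value $\omega^2=Ra$,
\begin{equation}
\re G(i\omega)-G(a)=a\sum_n(\mu_n-R)W_n,\qquad
W_n=\frac{c_n}{(\mu_n^2+Ra)(\mu_n+a)} . \tag{14}
\end{equation}
Put $R_H=\omega_H^2/a$. Then $R_H-R$ has the sign of $\langle\mu\rangle_W-R$, where $\langle\mu\rangle_W$ is the mean of $\mu_n$ with weights $W_n$.

We compare $W_n$ with weights whose mean is independent of $a$. For $m=3$ or $5$, define $U_0=1$ and
\[
(n+2)(\mu_n+2ma)\,U_{n+2}=(n+1)\mu_nU_n .
\]
Since $U_n=O(n^{-m-1/2})$, we may sum this relation over even $n$. The result is $2(m-1)\sum(\mu_n-1)U_n=\sum\mu_nU_n$, so that $\langle\mu\rangle_U=4/3$ for $m=3$ and $\langle\mu\rangle_U=8/7$ for $m=5$. Clearing denominators shows that $W_{n+2}/U_{n+2}-W_n/U_n$ has the sign of $P_m(\mu_n)$, where
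\begin{align*}
P_3(\mu)&=-10a\mu^2-12a^2\mu+Ra(4\mu+6a),\\
P_5(\mu)&=4\mu^3-6a\mu^2-12a^2\mu+Ra(8\mu+10a).
\end{align*}
Multiplying weights by a decreasing factor lowers the mean, and an increasing factor raises it. For $R=4/3$ we have $P_3<0$ on $\mu\ge1$. Hence $R_H<4/3$ for all $a$. For $R=8/7$ and $a\le1$ we have $P_5(1)\ge4+2a-2a^2>0$, and $P_5(\mu_n)>0$ for $n\ge2$ because $\mu_n\ge3a$. Hence $R_H>8/7$ for $a\le1$.

For $a\ge1$ we put $s=1/a$ and estimate (14) term by term. For even $n\ge2$,
\[
\frac{(\mu_n-R)W_n}{W_0}=\frac{R\gamma_nQ_n}{n(n+1)},\qquad
Q_n=\frac{[1-(R-1)s/n]\,(1+s/R)(1+s)}{[(1+s/n)^2+Rs/n^2]\,[1+s/(n+1)]}.
\]
In the range $1\le R\le8/7$, $Q_n$ increases with $n$ and decreases with $R$. At $n=2$ and $R=8/7$, its numerator exceeds its denominator by $31s/168+s^2/16-7s^3/48$, which is positive for $0<s\le1$. Thus $Q_n>1$. Integrating (9) at $Z=0$ gives $\sum_{n\ge2}\gamma_n/n=\ln2$ and $\sum_{n\ge0}\gamma_n/(n+1)=\pi/2$. Consequently
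\[
\sum_{n\ge2}\frac{\gamma_n}{n(n+1)}=1-D_0,\qquad D_0=\frac\pi2-\ln2=0.8776\ldots>\frac78,
\]
and $\sum_{n\ge0}(\mu_n-R)W_n>W_0(1-RD_0)$. Choosing $R=1/D_0$ gives $R_H>1/D_0$. Since $1/D_0<8/7$, this bound holds for all $a$.

(ii) {\it For $h=0$ and every $\alpha>0$, the Hopf frequency, in the time units of (1), satisfies}
\begin{equation}
\frac{q\sqrt\alpha}{\sqrt{\pi/2-\ln2}}<\omega<\frac{2}{\sqrt3}\,q\sqrt\alpha . \tag{15}
\end{equation}
{\it The constants, $1.067\ldots$ and $1.154\ldots$, are both optimal.}

The lower constant is approached as $a\to\infty$, as we show in (iv) below. As $a\to0$, the relation $\gamma_n\sim(2/\pi n)^{1/2}$ for even $n$ turns sums with weights $c_n$ into integrals with weight $d\mu/(2\pi\sqrt{\mu-1})$. Then $R_H=\langle\mu\rangle_W$ tends to the mean of $\mu$ under $\mu^{-3}(\mu-1)^{-1/2}d\mu$, which is $4/3$, and (11) gives $\eta_H\to\eta_c$. This recovers the result of [1]. The weak field formula is thus a strict upper bound on the onset frequency, and it is never too large by more than $8.2\%$.

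It remains to see whether the oscillations born at $\eta_H$ are stable. We keep $h=0$ and write the bifurcating orbits as $X=2A\cos\omega t+O(A^2)$, where $A$ is the first Fourier coefficient. For a given small periodic $X$ there is only one periodic $v$, because the difference of two solutions of the $w$ equation in (7) decays in $L^2(\rho\,dx)$ when $|\dot y-ay|<2$. Hence $v$ is given by (4), with $X$ periodic for all $t$, and
\begin{equation}
\dot X=k\int_0^\infty e^{-\tau}
\erf\Bigl(\frac{rX(t)-X(t-\tau)}{\sqrt2\,\sigma}\Bigr)d\tau . \tag{16}
\end{equation}
The argument of the error function is $O(A)$ uniformly in $\tau$, since $X$ and $\dot X$ are $O(A)$. Expanding to third order and taking the first Fourier coefficient gives
\begin{equation}
\Delta(i\omega)+CA^2=O(A^3),\qquad
C=\frac1{2\sqrt{2\pi}}\int_0^\infty e^{-\tau}\frac{|g|^2g}{\sigma^3}\,d\tau,\qquad
g=r-e^{-i\omega_H\tau}. \tag{17}
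\end{equation}
Along the branch, the critical eigenvalue of the pinned front therefore obeys
\begin{equation}
\re\lambda=A^2\,\re\bigl[C/\Delta'(i\omega_H)\bigr]+O(A^3). \tag{18}
\end{equation}
By (12), the coefficient of $A^2$ is positive if $C$ has positive real and imaginary parts.

For the real part we use the identity $|g|^2=a\sigma^2+2r\re g$. Its first term contributes a multiple of $G(a)-\re G(i\omega_H)$, which vanishes by (11). What remains is
\[
\re C=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-\tau}\,\frac{r(\re g)^2}{\sigma^3}\,d\tau>0 .
\]
For the imaginary part we expand $\sigma^{-3}$ in powers of $r^2$. The coefficients are positive, and termwise integration is allowed because $|g|/\sigma$ is bounded. Each term is a positive multiple of
\[
\frac1{\omega_H}\int_0^\infty e^{-\mu\tau}|g|^2\sin\omega_H\tau\,d\tau
=\frac1{\mu^2+\omega_H^2}+\frac1{(\mu+2a)^2+\omega_H^2}-\frac2{(\mu+a)^2+4\omega_H^2}
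\]
for some $\mu\ge1$. If $\mu\le\omega_H$, the first fraction alone exceeds the third. If $\mu>\omega_H$, the sum is positive because $1/(\mu^2+\omega_H^2)$ is convex there. Thus $\im C>0$.

(iii) {\it For $h=0$ the Hopf bifurcation is supercritical at every gradient. Stable periodic oscillations exist just below $\eta_H$, with an amplitude proportional to $(\eta_H-\eta)^{1/2}$ at leading order and determined by (18).}

Consider now a fixed bias $h$ and a strong field, $s=1/a\to0$. Equation (6) gives
\begin{equation}
F(Z/\sqrt a)=h+\erf(Z/\sqrt2)+O(s) \tag{19}
\end{equation}
uniformly in $Z$. The pinned front thus has $Z=Z_\infty+O(s)$, where $\erf(Z_\infty/\sqrt2)=-h$. With $\Omega=\omega/a$, the first equation in (11) can be rearranged as
\begin{equation}
\frac{s}{s^2+\Omega^2}=
\Bigl[\frac1{1+s}-\sum_{n\ge1}\frac{\gamma_n}{(n+s)(n+s+1)}\Bigr]
+\sum_{n\ge1}\frac{\gamma_n\,\Omega^2}{(n+s)[(n+s)^2+\Omega^2]} . \tag{20}
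\end{equation}
The large bracket equals $D(Z_\infty)+O(s)$, where by (9)
\begin{equation}
D(Z)=1-\sum_{n\ge1}\frac{\gamma_n}{n(n+1)}
=1-\int_0^1\frac{1-r}{r}\Bigl[\frac{e^{Z^2r/(1+r)}}{\sqrt{1-r^2}}-1\Bigr]dr . \tag{21}
\end{equation}
The function $D$ decreases strictly with $|Z|$, starting from $D(0)=D_0$. Since $\gamma_1=Z^2$, we have $D<1-Z^2/2$. At $Z^2=2\ln2$, convexity gives $e^{Z^2r/(1+r)}\le1+2r/(1+r)$, and therefore $D\ge D_0-(4-\pi)>0$. So $D$ has a single positive zero $Z_*$, and $2\ln2<Z_*^2<2$. The corresponding bias, $h_*=\erf(Z_*/\sqrt2)$, lies between $0.76$ and $0.85$.

The left side of (20) decreases with $\Omega$ and the right side increases, so the root can be enclosed between trial values. In what follows $D$ and $\gamma_n$ are evaluated at $Z_\infty$. If $D>0$, we insert $\Omega=bs^{1/2}$, and the two sides tend to $b^{-2}$ and $D$. If $D=0$, we insert $\Omega=bs^{1/4}$, and they behave as $b^{-2}s^{1/2}$ and $b^2Bs^{1/2}$, with $B=\sum_{n\ge1}\gamma_n/n^3$. If $D<0$, we keep $\Omega$ fixed, and the limiting equation is
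\[
\sum_{n\ge1}\frac{\gamma_n\,\Omega^2}{n(n^2+\Omega^2)}=-D .
\]
It has a unique positive root $\Omega_\infty$, because its left side increases from zero to $\sum_{n\ge1}\gamma_n/n>1-D$. We obtain three different laws.

(iv) {\it As $a\to\infty$ at fixed bias,}
\begin{equation}
\omega_H\sim
\begin{cases}
D^{-1/2}\,a^{1/2}, & |h|<h_*,\\
B^{-1/4}\,a^{3/4}, & |h|=h_*,\\
\Omega_\infty\,a, & h_*<|h|<1 .
\end{cases} \tag{22}
\end{equation}

So far we have stayed near the pinned front. To treat arbitrary initial states, we first show that the front cannot escape. By (4), $|\dot X|\le2k$ at late times. Fix $T$ with $4e^{-T}<1-|h|$. If $t$ is large and $X(t)>0$, then for $0<\tau\le T$
\[
X(t-\tau)-rX(t)\ge X(t)\bigl(1-e^{-\min(a,1)\tau}\bigr)-2k\tau,\qquad \sigma^2\le2\tau .
\]
By dominated convergence in (4), there is an $L$ such that $\tilde v(X,t)\ge(1-|h|)/2$ whenever $X\ge L$ and $t$ is large. The front then moves left at a speed bounded away from zero. The same argument applies for $X\le-L$, so eventually $|X|\le L$. For $a\ge1$, $L$ depends only on $k$ and $h$.

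If $X(t)$ has a limit, then $\dot X$ tends to $-kF$ evaluated at that limit, which must therefore be $X_0$. By (4) and (5), the solution then converges to the pinned front in $H^1(\rho\,dx)\times\mathbb R$. For $\eta<\eta_H$ this requires it to enter the local stable manifold.

For a steep field, every solution converges. Let $Y=-k\tilde v(X(t),t)$, so that $\dot X=Y+O(e^{-t})$. The derivative of the error function in (4) with respect to $X(t-\tau)$ is $2p_\tau$. Using this to express both $\tilde v_t$ and $\tilde v-F(X)$ as integrals over past velocities, we obtain the exact equation
\begin{equation}
\dot Y+Y+kF(X)=-k\tilde v_x\dot X
-2k\int_0^\infty K_\tau\bigl(X(t),X(t-\tau)\bigr)\dot X(t-\tau)\,d\tau , \tag{23}
\end{equation}
where $K_\tau=\int_\tau^\infty e^{-\tau'}(p_\tau-p_{\tau'})\,d\tau'$.

Let $K^*_\tau$ be the supremum of $|K_\tau(x,x')|$ over $|x|\le L$ and all $x'$, and let $a$ be large. For $\tau\le a^{-1}\ln a$ we use $K^*_\tau\le1/\sigma\le\sqrt a+(2\tau)^{-1/2}$. For larger $\tau$ we have $r\le1/a$, and (3) gives $|p_\tau-\rho|=O(ar)$, hence $K^*_\tau=O(ar)$. It follows that, at fixed $k$ and $h$,
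\[
\theta\equiv k\sqrt{\pi/2a}+2k\int_0^\infty K^*_\tau\,d\tau=O(a^{-1/2}\ln a).
\]
Multiply (23) by $Y$ and integrate over $[t_0,t]$, where $|X|\le L$ after $t_0$. The terms $Y\dot Y$ and $kF(X)Y$ have bounded integrals. By (5) and Young's convolution inequality,
\[
\|Y\|^2\le\theta\|Y\|^2+{\rm const}\,(1+\|Y\|),
\]
where the norm is that of $L^2(t_0,t)$ and the constant is independent of $t$. Once $\theta<1$, $Y$ is square integrable. Since $\dot Y$ is bounded, $Y$ and $\dot X$ tend to zero. Equation (4) then gives $F(X)\to0$, so $X\to X_0$.

(v) {\it For all $\alpha>0$, $\eta>0$ and $|h|<1$ the front remains in a bounded interval. For every $\eta<\eta_H$ it moves back and forth forever, with $\liminf X<\limsup X$, unless the solution enters the codimension two local stable manifold of the pinned front. For any given $\eta$ and $h$, all sufficiently large gradients make the pinned front attract every initial state.}

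These results also yield a way to write stationary domain patterns. In [1] this was proposed for $\eta>\eta_c$ and for domains wide enough that front interactions are weak. A steep field removes both conditions. Choose points $x_1<\dots<x_N$ and disjoint intervals $I_i=[x_i-\ell,x_i+\ell]$. Let $J$ be any bounded continuous profile that equals $-a(x-x_i)$ on each $I_i$, for example a sawtooth. The analog of (2) is
\begin{equation}
v_t=v_{xx}+Jv_x-v+h+u,\qquad \dot X_i=-ke_i\,v(X_i,t), \tag{24}
\end{equation}
where the signs $e_i=\pm1$ alternate, and $u=\pm1$ jumps from $e_i$ to $-e_i$ at $X_i$. Fix $\bar Z$ with $\erf(\bar Z/\sqrt2)>|h|$, and restrict the fronts to $|Z_i|\le\bar Z$, where $Z_i=\sqrt a\,(X_i-x_i)$.

The field shields each front from everything outside its interval. Suppose that $\phi''+J\phi'=\phi$ on $I_i$, and put $\xi=x-x_i$. The function $\psi=a/2+e^{a\xi^2/4}$ satisfies $\psi''+J\psi'\le a/2<\psi$. The maximum principle gives
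\begin{equation}
|\phi(x)|\le e^{-a\ell^2/4}\bigl(a/2+e^{a\xi^2/4}\bigr)\max_{I_i}|\phi| . \tag{25}
\end{equation}
Thus $\phi(X_i)$ is exponentially small in $a$ relative to $\max|\phi|$. So is $\phi'(X_i)$, because in the variable $\sqrt a\,\xi$ the equation has locally bounded coefficients, uniformly in $a\ge1$.

Let $V$ now be the bounded stationary profile for fronts held at $X_1,\dots,X_N$. It obeys $|V|\le2$. On $I_i$ it differs from the profile of a single front in a linear field by a function $\phi$ of the above type. Equations (5), (19) and (25) give, uniformly as $a\to\infty$,
\[
e_iV(X_i)=e_ih+\erf(Z_i/\sqrt2)+o(1),\qquad V'(X_i)=o(1).
\]
The continuous function $e_iV(X_i)$ therefore has opposite signs on the faces $Z_i=\pm\bar Z$ of the cube. By the Poincar\'e-Miranda theorem [11], $N$ functions with this property have a common zero in the cube. That zero is a stationary pattern.

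Bounded modes with displacements $e_iy_ie^{\lambda t}$ and $\re\lambda\ge0$ obey
\begin{equation}
\frac\lambda k\,y_i=-e_iV'(X_i)\,y_i-2\sum_j{\cal G}_\lambda(X_i,X_j)\,y_j , \tag{26}
\end{equation}
where ${\cal G}_\lambda$ is the Green's function of $1+\lambda-\partial_x^2-J\partial_x$. The $y_i$ cannot all vanish for a nonzero mode. The operator $\partial_x^2+J\partial_x$ is self-adjoint and nonpositive with weight $M=\exp\int J\,dx$. Normalize $\sum M(X_i)|y_i|^2=1$, multiply (26) by $M(X_i)\bar y_i$, and sum over $i$. By the spectral theorem the result is an equation of the form (10), with $\beta=o(1)$ and with $\int d\nu/\mu$ no smaller than the least eigenvalue of the matrix ${\cal G}_0(X_i,X_j)$.

The function ${\cal G}_0(\cdot,X_j)$ is positive and largest at $X_j$. By (25), the off-diagonal entries in each column are negligible compared with the diagonal entry. Applying (25) on $I_j$ to the difference from the Green's function of the linear field shows that the two diagonal values have ratio $1+o(1)$. For the linear field this value is at least $c_0\ge(a/2\pi)^{1/2}e^{-\bar Z^2/2}$. Gershgorin's theorem now shows that the least eigenvalue grows at least like $\sqrt a$. Both inequalities in (10) hold for large $a$, and no such mode exists.

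(vi) {\it For any $\eta>0$, any $|h|<1$ and any prescribed points $x_1<\dots<x_N$, every sufficiently steep profile of this kind supports a stationary pattern with fronts at $x_i+O(a^{-1/2})$. The pattern has no growing or neutral mode.}

Some questions are left open. The passage from (1) to (2) is the formal one of [1], so our strong field limits are taken after the sharp front limit. At finite $\epsilon$ they require, in particular, that the front width $\sqrt\epsilon$ remain small compared with the field length $\sqrt{\delta/\alpha}$. The laws (15) and (22), like that of [1], give the frequency at onset. Far below $\eta_H$ we have proved that the oscillations persist, but not that they are periodic, and we have determined the direction of the Hopf bifurcation only for $h=0$. The uniqueness of the threshold rests on the positive spectral weights of the inhibitor's Green's function, and we expect it to extend to other sharp front models with a single diffusing inhibitor.

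\end{document}
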